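\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tt}{\mathfrak{T}}
\newcommand{\Uu}{\mathfrak{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bc}{\mathfrak{c}}
\newcommand{\bd}{\mathfrak{d}}
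\newcommand{\be}{\mathfrak{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bp}{\mathfrak{p}}
\newcommand{\bq}{\mathfrak{q}}
\newcommand{\Ram}{\mathrm{Ram}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Traces, contractions, and extensions of test ideals]{On traces, contractions, and extensions of test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi\colon Y\to X$ be a finite surjective morphism of normal quasi-projective varieties over an $F$-finite field. Schwede and Tucker showed that the trace of the test ideal of a pair pulled back from $X$ is the test ideal of the original pair. We show that the trace of the test ideal of \emph{every} pair on $Y$ is the test ideal of a pair on $X$, with control of the log canonical class, and we extend this to proper surjective morphisms. For separable $\pi$ we deduce that test ideals contract along $\pi$, as multiplier ideals do in characteristic zero, if and only if the trace map $\pi_*\O_Y\to\O_X$ is surjective. This answers a question of Schwede and Tucker. We also show that test ideals extend along $\pi$ if and only if $\pi$ is \'etale. For both formulas we find the exact ideal that annihilates all of their failures. In dimension at least two, neither formula can be repaired by replacing the ramification divisor with another divisor.
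\end{abstract}

\maketitle

\section{Introduction}

Test ideals measure singularities in characteristic $p>0$. They arose in the tight closure theory of Hochster and Huneke \cite{HH}, were extended to pairs in \cite{HY,Tak}, and now play the part that multiplier ideals play over $\mathbb C$. A multiplier ideal can always be recovered from a finite cover by contraction \cite[Theorem 9.5.42]{Laz}. In characteristic $p$ wild ramification intervenes, and several transformation rules have to be distinguished.

Suppose that $\pi\colon Y\to X$ is a finite separable morphism of normal $F$-finite varieties. For a $\Q$-divisor $\Delta$ on $X$ put $\Delta_Y=\pi^*\Delta-\Ram_\pi$, and consider the \emph{trace}, \emph{contraction}, and \emph{extension formulas}
\begin{align}
\Tr\big(\pi_*\tau(Y;\Delta_Y)\big)&=\tau(X;\Delta),\label{eq:trace}\\
\pi_*\tau(Y;\Delta_Y)\cap K(X)&=\tau(X;\Delta),\label{eq:contraction}\\
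\tau(Y;\Delta_Y)&=\tau(X;\Delta)\cdot\O_Y.\label{eq:extension}
\end{align}
The main theorem of Schwede and Tucker \cite{ST} is that \eqref{eq:trace} always holds. It also covers inseparable morphisms, with $\Tr$ replaced by any non-zero $K(X)$-linear map $\Tt\colon K(Y)\to K(X)$ and $\Ram_\pi$ by an associated divisor $\cR_\Tt$. They proved \eqref{eq:contraction} when $\Tr(\pi_*\O_Y)=\O_X$, and asked whether this hypothesis is necessary \cite[Question 8.1]{ST}. They also proved the containment $\supseteq$ in \eqref{eq:extension}, and asked for an optimal version of it \cite[Question 8.3]{ST}.

The trace formula has since been generalized to proper morphisms \cite{BST}, to tight interiors of modules \cite{ES}, and to Cartier modules on schemes that need not be normal \cite{BS,CS}. In these rules the boundary or Cartier algebra on $Y$, when there is one, is pulled back from $X$. Our main result treats boundaries on $Y$ that do not come from $X$.

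\begin{mainthm}
Let $\pi\colon Y\to X$ be a proper surjective morphism of normal integral $F$-finite schemes, where $X$ has an ample line bundle, and let $\Tt\colon K(Y)\to K(X)$ be a non-zero $K(X)$-linear map. Let $\Gamma$ be a $\Q$-divisor on $Y$ and $N$ a $\Q$-Cartier $\Q$-divisor on $X$ such that $\pi^*N-(K_Y+\Gamma)$ is ample.
\begin{description}
\item[(Finite Case, Theorem \ref{thm:finite})] If $\pi$ is finite, there is a $\Q$-divisor $\Delta$ on $X$ with $K_X+\Delta\sim_\Q N$ such that
\[
\Tt\big(\pi_*\tau(Y;\Gamma)\big)=\tau(X;\Delta)
\qquad\text{and}\qquad
\tau(Y;\Gamma)\subseteq\tau(Y;\pi^*\Delta-\cR_\Tt).
\]
If $N$ is not prescribed, the same holds for the test ideal of any triple $(Y,\Gamma,\bb^t)$, with no $\Q$-Cartier hypothesis on $K_Y+\Gamma$.
\item[(Proper Case, Theorem \ref{thm:proper})] In general, let $S^0\pi_*\tau(Y;\Gamma)$ be the Frobenius stable part of the direct image. Unless $\Tt$ vanishes on it, there is a $\Q$-divisor $\Delta$ on $X$ with $K_X+\Delta\sim_\Q N$ such that
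\[
\Tt\big(S^0\pi_*\tau(Y;\Gamma)\big)=\tau(X;\Delta).
\]
\end{description}
\end{mainthm}

This may be read as a canonical bundle formula for test ideals; compare \cite[Lemma 1.1]{FG} for finite morphisms in characteristic zero and \cite{DS} for $F$-split fibrations. The divisor $\Delta$ is not canonical. The ampleness hypothesis cannot be replaced by $\pi^*N\sim_\Q K_Y+\Gamma$, even for an \'etale double cover (Example \ref{ex:ample}).

The freedom to choose $\Gamma$ on $Y$ lets us answer the first question of Schwede and Tucker, and in a quantitative form.

\medskip\noindent
\textbf{Theorem \ref{thm:contraction}.} \emph{Let $R\subseteq S$ be a finite separable extension of normal $F$-finite domains, and let $K$ be the fraction field of $R$. The ideal $\Tr(S)$ annihilates $(\tau(S;\Delta_Y)\cap K)/\tau(R;\Delta)$ for every $\Delta$, and it is the exact annihilator for some effective $\Delta$ with $K_R+\Delta$ $\Q$-Cartier of index prime to $p$.}
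\medskip

Thus \eqref{eq:contraction} holds for all $\Delta$ if and only if the trace is surjective. This is not a statement about valuations: the formula can fail for covers that are unramified along every divisor over $X$ (Example \ref{ex:cone}). The closest earlier result that we know is due to Carvajal-Rojas and Fayolle \cite{CF}. Given a surjective $p^{-e}$-linear map on $R$ that extends to a Galois extension $S$, they characterize surjectivity of the trace through centers of $F$-purity.

The failure of the extension formula can also be measured exactly.

\medskip\noindent
\textbf{Theorem \ref{thm:extension}.} \emph{For $R\subseteq S$ as above, an element $s\in S$ annihilates $\tau(S;\Delta_Y)/\tau(R;\Delta)S$ for every $\Delta$ if and only if there is a non-zero $c\in S$ with $c\,s^{p^e}S\subseteq R[S^{p^e}]$ for all $e$. These elements cut out the non-\'etale locus. If $S$ is flat over $R$, they form the different $S(-\Ram_\pi)$.}
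\medskip

One might still hope to rescue \eqref{eq:contraction} or \eqref{eq:extension} by changing the ramification divisor, as one does in the trace formula for inseparable morphisms. For \eqref{eq:contraction} this works on curves. It does not work in higher dimension.

\medskip\noindent
\textbf{Corollary \ref{cor:rigid}.} \emph{Let $\pi\colon Y\to X$ be a finite surjective morphism of normal $F$-finite varieties of dimension at least two. There is a $\Q$-divisor $D$ on $Y$ such that \eqref{eq:contraction} holds for all $\Delta$ with $\Delta_Y=\pi^*\Delta-D$ if and only if $\pi$ is separable with surjective trace. There is such a $D$ for \eqref{eq:extension} if and only if $\pi$ is \'etale.}
\medskip

The theorem of Schwede and Tucker is an input to all of these results. Our main tool is Proposition \ref{prop:average}, which realizes the sum of the Galois conjugates of a test ideal by one invariant boundary, whether or not $p$ divides the order of the group. It builds on the observation of Musta\c{t}\u{a} and Yoshida \cite[Proposition 3.2]{MY} that, in a regular ring, the test ideal of $\frac1q\Div(\sum x_ig_i^q)$ is $\langle g_1,\dots,g_r\rangle$ when the $x_i$ are part of a basis over the $q$-th powers. Schwede \cite{Sch11} wrote test ideals as sums of test ideals of log $\Q$-Gorenstein pairs, and Ajit \cite{Ajit} recently showed that one boundary suffices. Ajit's result is essentially the case $\pi=\mathrm{id}$ of the Finite Case without a prescribed class, and his interpolation argument rests on the same linear algebra as one step of our proof.

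\section{Notation, divisors, and test ideals}

\subsection{Conventions}

The schemes $X$, $Y$, $Z$ are Noetherian, separated, normal, integral, $F$-finite of characteristic $p>0$, and of positive dimension. As in \cite[Section 2.5]{ST}, they carry canonical modules with $F^!\omega\simeq\omega$. This holds for varieties over $F$-finite fields and passes to finite covers. We write $K=K(X)$ and $L=K(Y)$, and $q=p^e$, $q'=p^{e'}$, $q_0=p^{e_0}$.

Divisors need not be effective. A $\Q$-divisor is \emph{ample} if a positive multiple of it is Cartier and defines an ample line bundle. In particular, every $\Q$-Cartier $\Q$-divisor on an affine scheme is ample. If $\cJ$ is a fractional ideal and $A$ is a Cartier divisor, then $\cJ(A)$ means $\cJ\cdot\O_X(A)$.

\subsection{Test ideals and the trace formula}

We write $\tau(X;\Delta,\ba^t)\subseteq K$ for the big test ideal of a triple, a non-zero fractional ideal. We use the following standard facts; see \cite[Section 6.1]{ST} and \cite[Section 3]{BSTZ}.
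\begin{itemize}
\item[(T1)] If $\Delta'\geq\Delta$, then $\tau(X;\Delta')\subseteq\tau(X;\Delta)$. If $A$ is Cartier, then $\tau(X;\Delta+A,\ba^t)=\tau(X;\Delta,\ba^t)(-A)$.
\item[(T2)] $\tau(X;\Delta)\subseteq\O_X(-\lfloor\Delta\rfloor)$, with equality in codimension one.
\item[(T3)] If $K_X+\Delta$ is $\Q$-Cartier and $A\geq0$ is Cartier, then $\tau(X;\Delta+\varepsilon A)=\tau(X;\Delta)$ for $0<\varepsilon\ll1$.
\end{itemize}

Let $\pi\colon Y\to X$ be finite and surjective, and let $\Tt\colon L\to K$ be a non-zero $K$-linear map. The divisor $\cR_\Tt$ is defined by
\[
\pi_*\O_Y(\cR_\Tt)=\{g\in L : \Tt(g\cdot\pi_*\O_Y)\subseteq\O_X\}.
\]
We have $\cR_{\Tt(w\,\cdot\,)}=\cR_\Tt+\Div(w)$. For a further cover $\nu\colon Z\to Y$ with a map $\Tt'$, we have $\cR_{\Tt\circ\Tt'}=\cR_{\Tt'}+\nu^*\cR_\Tt$.

\begin{theorem}[{\cite[Lemma 3.3, Propositions 4.8 and 5.2, Section 6]{ST}}]\label{thm:ST}
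With this notation, let $(X,\Delta,\ba^t)$ be a triple.
\begin{itemize}
\item[(a)] $\Tt\big(\pi_*\tau(Y;\pi^*\Delta-\cR_\Tt,(\ba\O_Y)^t)\big)=\tau(X;\Delta,\ba^t)$.
\item[(b)] If $\pi$ is separable, then $\cR_{\Tr}=\Ram_\pi$ and $\tau(X;\Delta,\ba^t)\cdot\O_Y\subseteq\tau(Y;\pi^*\Delta-\Ram_\pi,(\ba\O_Y)^t)$.
\item[(c)] For $e\geq1$, a non-zero $p^{-e}$-linear map $K\to K$ extends to a $p^{-e}$-linear map $L\to L$ if and only if $L/K$ is separable. In that case the extension is unique, and every basis of $K$ over $K^q$ is a basis of $L$ over $L^q$.
\end{itemize}
\end{theorem}

It is convenient to absorb the canonical divisor into the boundary. Having fixed $K_X$, put
\[
\tau(\omega_X;\Theta)=\tau(X;\Theta-K_X),\qquad \tau(\omega_X)=\tau(\omega_X;0).
\]
With the choice $K_Y=\pi^*K_X+\cR_\Tt$, Theorem \ref{thm:ST}(a) reads
\begin{equation}\label{eq:ST}
\Tt\big(\pi_*\tau(\omega_Y;\pi^*\Theta)\big)=\tau(\omega_X;\Theta).
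\end{equation}
The trace of Frobenius on $\O_X(K_X)$ gives a $p^{-1}$-linear map $\Phi_X\colon K\to K$ with $\cR_{\Phi_X}=(1-p)K_X$. Every $p^{-e}$-linear map $K\to K$ has the form $\Phi_X^e(f\,\cdot\,)$ for a unique $f\in K$. Applying \eqref{eq:ST} to the $e$-th Frobenius and using (T1), we get
\begin{equation}\label{eq:Frob}
\Phi_X^e\big(f\cdot\tau(\omega_X;q\Theta)\big)=\tau\big(\omega_X;\Theta+\tfrac1q\Div(f)\big)
\end{equation}
for every $\Q$-divisor $\Theta$ and every $f\in K^\times$. If $\pi$ is separable and $K_Y=\pi^*K_X+\Ram_\pi$, we may and do take $\Phi_Y$ to be the extension of $\Phi_X$ \cite[Theorem 5.7]{ST}.

The next lemma is a form of the main result of \cite{Sch11}.

\begin{lemma}\label{lem:sum}
If $X$ has an ample line bundle, then the test ideal $\cJ=\tau(X;\Delta,\ba^t)$ of any triple is a finite sum $\sum_i\tau(\omega_X;\Theta_i)$ with each $\Theta_i$ $\Q$-Cartier.
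\end{lemma}

\begin{proof}
Suppose first that $X$ is affine. By (T1) we may assume $\Delta\geq0$. By definition, $\cJ$ is the smallest non-zero ideal stable under a certain family of non-zero $p^{-e}$-linear maps $\psi$, $e\geq0$, and this family contains the identity and is closed under composition. Hence $\cJ=\sum_\psi\psi(I)$ for every non-zero ideal $I\subseteq\cJ$. Take $I=b\cdot\tau(\omega_X)$ for a suitable $b\in K^\times$. If $\psi=\Phi_X^e(g\,\cdot\,)$, then $\psi(I)=\tau(\omega_X;\frac1q\Div(gb))$ by \eqref{eq:Frob}. Finitely many terms suffice.

In general, cover $X$ by finitely many affine open sets $U=X\setminus A$, with $A$ an effective Cartier divisor. The divisors $\Theta_i$ found on $U$ are rational multiples of principal divisors, so they extend to $\Q$-Cartier divisors on $X$. For $n\gg0$ we have $\tau(\omega_X;\Theta_i+nA)\subseteq\cJ$ by (T1). Now sum over $i$ and $U$.
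\end{proof}

\section{Averaging boundaries over finite normal extensions}

\begin{lemma}\label{lem:indep}
Let $M$ be a field of characteristic $p$ with a non-trivial valuation $v\colon M^\times\to\mathbb Z$, and let $G$ be a finite group of automorphisms of $M$. For every $n$ there are $q_0$ and $x_1,\dots,x_n\in M$ such that the $n|G|$ elements $\sigma(x_i)$ are linearly independent over $M^{q_0}$.
\end{lemma}

\begin{proof}
Choose $t\in M^G$ with $v(t)>0$, and take $q_0>n|G|\,v(t)$. The powers $t,t^2,\dots,t^{n|G|}$ have distinct values modulo $q_0$, so they are linearly independent over $M^{q_0}$. Label them $t_{ia}$ with $1\leq i\leq n$ and $1\leq a\leq|G|$. Let $b_1,\dots,b_{|G|}$ be a basis of $M$ over $M^G$, and put $x_i=\sum_a t_{ia}b_a^{q_0}$. Then $\sigma(x_i)=\sum_a\sigma(b_a)^{q_0}t_{ia}$. The matrix $(\sigma(b_a)^{q_0})$ is invertible because $M/M^G$ is Galois.
\end{proof}

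We let automorphisms of $K(Z)$ over $K(X)$ act on divisors so that $\sigma\Div(g)=\Div(\sigma g)$.

\begin{proposition}\label{prop:average}
Let $\rho\colon Z\to X$ be a finite surjective morphism such that $M=K(Z)$ is a normal extension of $K$, with automorphism group $G$. Let $N$ be a $\Q$-Cartier $\Q$-divisor on $X$, and let $\Theta_1,\dots,\Theta_l$ be $\Q$-divisors on $Z$ such that each $H_i=\rho^*N-\Theta_i$ is ample. Then there is a $\Q$-divisor $\Xi\sim_\Q N$ on $X$ with
\begin{equation}\label{eq:average}
\tau(\omega_Z;\rho^*\Xi)=\sum_{i=1}^l\sum_{\sigma\in G}\tau(\omega_Z;\sigma\Theta_i).
\end{equation}
If $\rho$ is separable, one can take $\Xi=N+\frac1q\Div(f)$ for some $q$ and some $f\in K^\times$.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi_Z$. We do not need $K_Z$ or $\Phi$ to be invariant.

\emph{Construction.} Choose $k>0$ such that each $kH_i$ is Cartier and $\O_Z(kH_i)$ is generated by global sections $g_{i1},\dots,g_{ir}\in M^\times$. By Lemma \ref{lem:indep}, there are $q_0$ and $x_{ij}\in M$ such that all the $\sigma(x_{ij})$ are linearly independent over $M^{q_0}$. Since $H_i$ is ample, for every large integer $C$ there is $u_i\in M^\times$ with $\Div(x_{ij}u_i^{q_0})+q_0CH_i\geq0$ for all $j$. Fix such a $C$ whose class modulo $k$ contains infinitely many powers of $p$. Replace $x_{ij}$ by $x_{ij}u_i^{q_0}$, which preserves the linear independence.

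For a large power $q'=C+mk$ of $p$, put $q=q_0q'$ and
\[
s_{ij}=x_{ij}\,g_{ij}^{mq_0},\qquad f=\sum_{\sigma,i,j}\sigma(s_{ij}).
\]
The element $f$ is $G$-invariant, and it is non-zero by linear independence. Hence $f^{p^a}\in K^\times$ for some $a$, with $a=0$ if $\rho$ is separable. Set $\Xi=N+\frac1{qp^a}\Div_X(f^{p^a})$. Then $\rho^*\Xi=\rho^*N+\frac1q\Div_Z(f)$, and \eqref{eq:Frob} gives
\begin{equation}\label{eq:Xi}
\tau(\omega_Z;\rho^*\Xi)=\Phi^e\big(f\cdot\tau(\omega_Z;q\rho^*N)\big).
\end{equation}

\emph{The containment $\subseteq$.} We have $\Div(s_{ij})+qH_i\geq0$, so $\rho^*N+\frac1q\Div(\sigma s_{ij})\geq\sigma\Theta_i$. By \eqref{eq:Frob} and (T1),
\[
\Phi^e\big(\sigma(s_{ij})\cdot\tau(\omega_Z;q\rho^*N)\big)\subseteq\tau(\omega_Z;\sigma\Theta_i).
\]
Since $\Phi^e$ is additive, \eqref{eq:Xi} is contained in the right side of \eqref{eq:average}.

\emph{The containment $\supseteq$.} As $Z$ is quasi-compact, it is enough to prove this on a fixed affine open set $\Spec B\subseteq Z$ for all sufficiently large $q'$ as above. The form $(x,y)\mapsto\Phi^{e_0}(xy)$ on the finite dimensional $M$-vector space $F^{e_0}_*M$ is non-degenerate. Therefore the linear map
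\[
F^{e_0}_*M\longrightarrow M^{\oplus|G|lr},\qquad y\longmapsto\big(\Phi^{e_0}(\sigma(x_{ij})\,y)\big)_{\sigma,i,j}
\]
is surjective. So the image of $\tau(\omega_Z)$ contains $cB^{\oplus|G|lr}$ for some non-zero $c\in B$ independent of $q'$.

Fix $\sigma$ and $i$. For each $j$, choose $y_j\in\tau(\omega_Z)$ whose image is $c$ in position $(\sigma,i,j)$ and zero elsewhere. If $b\in B(-\lceil q'\rho^*N\rceil)$, then $b^{q_0}y_j\in\tau(\omega_Z;q\rho^*N)$ by (T1), and
\[
\Phi^{e_0}(f\,b^{q_0}y_j)=c\,b\,\sigma(g_{ij})^m.
\]
As $j$ varies, the elements $\sigma(g_{ij})^m$ generate the invertible module $B(mk\,\sigma H_i)$. Since $mk\,\sigma H_i-q'\rho^*N=-q'\sigma\Theta_i-C\sigma H_i$, we obtain
\[
\Phi^{e_0}\big(f\cdot\tau(\omega_Z;q\rho^*N)\big)\supseteq c\cdot B\big(-\lceil q'\sigma\Theta_i+C\sigma H_i\rceil\big).
\]
On the other hand, $\tau(\omega_Z;q'\sigma\Theta_i)\subseteq B(K_Z-\lfloor q'\sigma\Theta_i\rfloor)$ by (T2). The difference between the last two divisors has support and coefficients bounded independently of $q'$. Hence there is a non-zero $c'\in B$, independent of $q'$, such that
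\[
\Phi^{e_0}\big(f\cdot\tau(\omega_Z;q\rho^*N)\big)\supseteq c'\cdot\tau(\omega_Z;q'\sigma\Theta_i).
\]
Apply $\Phi^{e'}$. By \eqref{eq:Xi} and \eqref{eq:Frob}, we get $\tau(\omega_Z;\rho^*\Xi)\supseteq\tau(\omega_Z;\sigma\Theta_i+\frac1{q'}\Div(c'))$. For $q'\gg0$ the right side equals $\tau(\omega_Z;\sigma\Theta_i)$ by (T3).
\end{proof}

\begin{corollary}\label{cor:descent}
Suppose that $X$ has an ample line bundle and that $\rho\colon Z\to X$ is a finite surjective morphism with $K(Z)/K$ Galois. If the test ideal $\cJ$ of a triple on $Z$ is stable under the Galois group, then $\cJ=\tau(Z;\rho^*\Delta-\Ram_\rho)$ for some $\Delta$ with $K_X+\Delta$ $\Q$-Cartier. If $X$ is affine, one can take $K_X+\Delta=\frac1q\Div(f)$ with $f\in K^\times$.
\end{corollary}

\begin{proof}
Take $K_Z=\rho^*K_X+\Ram_\rho$. This divisor is invariant, so $\tau(\omega_Z;\sigma\Theta)=\sigma\tau(\omega_Z;\Theta)$ for all $\Theta$. Write $\cJ=\sum_i\tau(\omega_Z;\Theta_i)$ as in Lemma \ref{lem:sum}. Apply Proposition \ref{prop:average} with $N$ a large multiple of an ample divisor, or with $N=0$ if $X$ is affine, and put $\Delta=\Xi-K_X$.
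\end{proof}

\section{The trace of an arbitrary test ideal}

\subsection{Finite morphisms}

\begin{theorem}\label{thm:finite}
Suppose that $X$ has an ample line bundle, that $\pi\colon Y\to X$ is finite and surjective, and that $\Tt\colon L\to K$ is a non-zero $K$-linear map. Let $\cJ=\tau(Y;\Gamma,\bb^t)$ be the test ideal of any triple on $Y$. Then there is a $\Q$-divisor $\Delta$ on $X$, with $K_X+\Delta$ $\Q$-Cartier, such that
\[
\Tt(\pi_*\cJ)=\tau(X;\Delta)\qquad\text{and}\qquad\cJ\subseteq\tau(Y;\pi^*\Delta-\cR_\Tt).
\]
If $X$ is affine, one can take $K_X+\Delta\sim_\Q0$. If $\bb=\O_Y$ and $N$ is a $\Q$-Cartier $\Q$-divisor with $\pi^*N-(K_Y+\Gamma)$ ample, one can take $K_X+\Delta\sim_\Q N$.
\end{theorem}

\begin{proof}
Take $K_Y=\pi^*K_X+\cR_\Tt$. In each case we have $\cJ=\sum_i\tau(\omega_Y;\Theta_i)$ and a divisor $N$ such that all the $\pi^*N-\Theta_i$ are ample. For the last assertion use the single divisor $K_Y+\Gamma$. Otherwise use Lemma \ref{lem:sum} and take $N$ sufficiently ample, or $N=0$ if $X$ is affine.

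Let $\nu\colon Z\to Y$ be the normalization of $Y$ in a normal closure $M$ of $L/K$, and put $\rho=\pi\circ\nu$ and $G=\operatorname{Aut}(M/K)$. Choose a non-zero $L$-linear map $\Tt'\colon M\to L$, and set $\Uu=\Tt\circ\Tt'$ and
\[
K_Z=\nu^*K_Y+\cR_{\Tt'}=\rho^*K_X+\cR_\Uu.
\]
We omit finite direct images from the notation. Proposition \ref{prop:average} gives $\Xi\sim_\Q N$ with
\begin{equation}\label{eq:upstairs}
\tau(\omega_Z;\rho^*\Xi)=\sum_{i,\sigma}\tau(\omega_Z;\sigma\nu^*\Theta_i).
\end{equation}
Put $\Delta=\Xi-K_X$. Applying $\Tt'$ and keeping only the terms with $\sigma=1$, we get $\tau(\omega_Y;\pi^*\Xi)\supseteq\cJ$ from \eqref{eq:ST}. This is the asserted containment.

Next we show that $\Uu(\tau(\omega_Z;\sigma\Theta))=\Uu(\tau(\omega_Z;\Theta))$ for every $\Theta$ on $Z$ and every $\sigma\in G$. Write $\Uu\circ\sigma=\Uu(w\,\cdot\,)$ with $w\in M^\times$. Comparing the divisors of these two maps gives $\sigma^{-1}\cR_\Uu=\cR_\Uu+\Div(w)$, so $\sigma^{-1}K_Z=K_Z+\Div(w)$. Consequently
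\[
\tau(\omega_Z;\sigma\Theta)=\sigma\big(\tau(Z;\Theta-\sigma^{-1}K_Z)\big)=\sigma\big(w^{-1}\tau(\omega_Z;\Theta)\big),
\]
and applying $\Uu$ gives what we want. Now apply $\Uu$ to \eqref{eq:upstairs} and use \eqref{eq:ST} for $\rho$ and $\nu$:
\[
\tau(X;\Delta)=\sum_i\Uu\big(\tau(\omega_Z;\nu^*\Theta_i)\big)=\sum_i\Tt\big(\tau(\omega_Y;\Theta_i)\big)=\Tt(\cJ).\qedhere
\]
\end{proof}

\begin{remark}
If $\Gamma\geq0$ and $\Tt(\pi_*\O_Y)\subseteq\O_X$, then $\Delta$ is automatically effective, by (T2). If moreover $(Y,\Gamma,\bb^t)$ is strongly $F$-regular and $\Tt(\pi_*\O_Y)=\O_X$, then $(X,\Delta)$ is strongly $F$-regular.
\end{remark}

\begin{example}\label{ex:ample}
We show that the last assertion of Theorem \ref{thm:finite} fails if ampleness is replaced by $\pi^*N\sim_\Q K_Y+\Gamma$. Work over an algebraically closed field of characteristic $p\neq2$, and let $Y=\mathbb P^2\times E$ with $E$ an elliptic curve. Consider the involution that acts by $[x:y:z]\mapsto[x:-y:z]$ on $\mathbb P^2$ and by a translation of order two on $E$. The quotient map $\pi\colon Y\to X$ is \'etale. Let $\Gamma=\{x+y=0\}\times E$, and let $N=K_X+B$, where $\pi^*B=\{x=0\}\times E$. Then $\pi^*N\sim K_Y+\Gamma$, and
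\[
\Tr\big(\pi_*\tau(Y;\Gamma)\big)\cdot\O_Y=\langle x+y,\,x-y\rangle=\langle x,y\rangle.
\]
Suppose that $\Tr(\pi_*\tau(Y;\Gamma))=\tau(X;\Delta)$ with $\Delta\sim_\Q B$. By (T2), $\lfloor\Delta\rfloor=0$. The effective divisor $\pi^*\Delta$ has degree zero on the fibers of $Y\to\mathbb P^2$, so it equals $\Delta'\times E$ with $\deg\Delta'=1$. Test ideals commute with smooth pull-back \cite{BS}, so $\tau(\mathbb P^2;\Delta')$ is the ideal of $P=[0:0:1]$.

Let $\ell$ be a line through $P$ and another point of the support of $\Delta'$. Write $\Delta'=a\ell+\Delta''$, where $0\leq a<1$ and $\ell$ is not a component of $\Delta''$. The divisor $\Delta''|_\ell$ has degree $1-a$, and if $a=0$ it is not supported at $P$ alone. In either case its coefficient at $P$ is less than one. Choose local coordinates $u,v$ at $P$ with $\ell=\{u=0\}$, and let $h$ be a local equation of $\lceil q\Delta''\rceil$. For $q\gg0$ we have $\Delta'\leq\frac1q\Div(u^{q-1}h)$ near $P$, and $u^{q-1}h\notin\langle u^q,v^q\rangle$. By \eqref{eq:Frob} and (T1), $\tau(\mathbb P^2;\Delta')$ is trivial at $P$. This is a contradiction.
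\end{example}

\subsection{Proper morphisms}

Let $\pi\colon Y\to X$ be proper and surjective. Suppose that $\Theta=K_Y+\Gamma$ is $\Q$-Cartier and that $-\Theta$ is $\pi$-ample. For an integer $n\geq0$ put
\[
\cP_n=\pi_*\tau(\omega_Y;n\Theta),
\]
a coherent subsheaf of the constant sheaf $L$ on $X$. By \eqref{eq:Frob}, the sheaves $\Phi_Y^e(\cP_{p^e})$ form a descending chain in $\pi_*\tau(Y;\Gamma)$. We denote its intersection by $S^0\pi_*\tau(Y;\Gamma)$. If $\pi$ is finite, this is all of $\pi_*\tau(Y;\Gamma)$. The construction, and the use of Serre vanishing in the next lemma, follow \cite{Sch14,HX}.

\begin{lemma}\label{lem:stable}
For every non-zero ideal $\bc\subseteq\O_X$, we have $\Phi_Y^e(\bc\cdot\cP_q)=S^0\pi_*\tau(Y;\Gamma)$ for all $e\gg0$.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine. Choose $0\neq c\in\bc$ and $k>0$ with $k\Theta$ Cartier. By \eqref{eq:Frob} and (T3), there is $e_0\geq1$ such that the maps
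\[
\Phi_Y^{e_0}(c\,\cdot\,)\colon F^{e_0}_*\tau(\omega_Y;q_0i\Theta)\longrightarrow\tau(\omega_Y;i\Theta),\qquad 0\leq i<k,
\]
are surjective. Twist by $\O_Y(-mk\Theta)$. For $m\gg0$ the maps remain surjective after applying $\pi_*$, by Serre vanishing. Thus $\Phi_Y^{e_0}(c\,\cP_{q_0n})=\cP_n$ for all $n\gg0$. The same argument with $c=1$ and $e_0=1$ shows that the chain $\Phi_Y^e(\cP_q)$ stabilizes. For $e\gg0$ we now have
\[
\Phi_Y^{e-e_0}(\cP_{q/q_0})=\Phi_Y^e(c\,\cP_q)\subseteq\Phi_Y^e(\bc\cdot\cP_q)\subseteq\Phi_Y^e(\cP_q),
\]
and both ends equal the stable value.
\end{proof}

\begin{theorem}\label{thm:proper}
Suppose that $X$ has an ample line bundle, that $\pi\colon Y\to X$ is proper and surjective, and that $\Tt\colon L\to K$ is $K$-linear. Let $\Gamma$ be a $\Q$-divisor on $Y$ and $N$ a $\Q$-Cartier $\Q$-divisor on $X$ with $\pi^*N-(K_Y+\Gamma)$ ample. Then $\Tt(S^0\pi_*\tau(Y;\Gamma))$ is either zero or equal to $\tau(X;\Delta)$ for some $\Delta$ with $K_X+\Delta\sim_\Q N$.
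\end{theorem}

\begin{proof}
Let $A$ be an ample divisor on $X$. Put $N'=N-\varepsilon A$, with $\varepsilon>0$ rational and so small that $H=\pi^*N'-\Theta$ is ample. Choose $k>0$ such that $kN'$ and $k\Theta$ are Cartier and $\O_Y(kH)$ is globally generated. Fix $j\geq0$ such that infinitely many powers of $p$ have the form $mk+j$. Set
\[
\cF_m=\pi_*\big(\tau(\omega_Y;j\Theta)(mkH)\big)=\cP_{mk+j}(mkN').
\]
Generating sections of $\O_Y(kH)$ give maps $\cF_m^{\oplus r}\to\cF_{m+1}$, which are surjective for all $m\geq m_0$, say, by Serre vanishing. Choose a Cartier divisor $A_1$ on $X$ such that $\cF_{m_0}(A_1)$ is globally generated. Then $\cF_m(A_1)$ is globally generated for all $m\geq m_0$. Choose also a Cartier divisor $A_2$ such that $\bc=\tau(\omega_X;jN'+A_2-A_1)$ is contained in $\O_X$.

Let $q=mk+j$ be a large power of $p$, and let $s_1,\dots,s_l\in L$ generate $\cF_m(A_1)$. By (T1),
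\[
\sum_i s_i\cdot\tau(\omega_X;qN'+A_2)=\cP_q(mkN'+A_1)\cdot\tau(\omega_X;qN'+A_2)=\bc\cdot\cP_q.
\]
The map $K\to K$ given by $y\mapsto\Tt(\Phi_Y^e(s_iy))$ is $p^{-e}$-linear, so it equals $\Phi_X^e(f_i\,\cdot\,)$ for some $f_i\in K$. By Lemma \ref{lem:stable} and \eqref{eq:Frob},
\[
\Tt\big(S^0\pi_*\tau(Y;\Gamma)\big)=\sum_i\Phi_X^e\big(f_i\cdot\tau(\omega_X;qN'+A_2)\big)=\sum_{f_i\neq0}\tau(\omega_X;\Theta_i),
\]
where $\Theta_i=N'+\frac1q(A_2+\Div(f_i))$. Since $A_2$ does not depend on $q$, the divisors $N-\Theta_i\sim_\Q\varepsilon A-\frac1qA_2$ are ample for $q\gg0$. If some $f_i$ is non-zero, we conclude by Proposition \ref{prop:average} with $Z=X$.
\end{proof}

\section{Contraction and extension under separable finite maps}

\begin{setting}\label{set:sep}
Let $\pi\colon Y=\Spec S\to X=\Spec R$ be finite, surjective and separable, and take $K_Y=\pi^*K_X+\Ram_\pi$. Let $B$ be the integral closure of $R$ in a Galois closure $M$ of $L/K$, and let $\iota\colon L\to M$ be the inclusion. For a triple $(X,\Delta,\ba^t)$ put $\Delta_Y=\pi^*\Delta-\Ram_\pi$ and
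\[
\tau_X=\tau(X;\Delta,\ba^t),\qquad\tau_Y=\tau(Y;\Delta_Y,(\ba S)^t).
\]
By Theorem \ref{thm:ST}, $\Tr(\tau_Y)=\tau_X$ and $\tau_XS\subseteq\tau_Y$.
\end{setting}

\subsection{Contraction and the surjectivity of the trace}

\begin{theorem}\label{thm:contraction}
In Setting \ref{set:sep}, every triple satisfies
\[
\Tr(S)\subseteq\Ann_R\big((\tau_Y\cap K)/\tau_X\big).
\]
Equality holds for some pair $(X,\Delta)$ such that $\Delta$ and $\Delta_Y$ are effective and $n(K_X+\Delta)\sim0$ for some $n$ prime to $p$.
\end{theorem}

\begin{proof}
If $a\in\tau_Y\cap K$ and $s\in S$, then $a\Tr(s)=\Tr(as)\in\tau_X$. This proves the containment. If $L=K$, both sides are $R$ for every pair, so in constructing $\Delta$ we assume $L\neq K$.

By (T2), no height one prime of $S$ contains $\tau(S)=\tau(Y;0)$. Hence no height one prime of $R$ contains $\tau(S)\cap R$. Choose $z\in S$ with $L=K(z)$, and let $d\in\tau(S)\cap R$ be a non-zero multiple of the discriminant of $z$. By prime avoidance, there is $r\in\tau(S)\cap R$ lying in no height one prime of $R$ that contains $d$. Put
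\[
c=r+dz\in\tau(S).
\]
Note that $c\neq0$, because $z\notin K$.

\begin{claim}
If $y\in S$ and $\Tr(y/c)\in R$, then $y/c\in S$.
\end{claim}

It is enough to show that $y/c\in B_\bq$ for each height one prime $\bq$ of $B$ containing $c$. Let $\alpha\neq\iota$ be a $K$-embedding of $L$ into $M$, and suppose that $\alpha(c)\in\bq$. Then $d(z-\alpha z)\in\bq$. Since $z-\alpha z$ divides $d$ in $B$, we get $d\in\bq$, and then $r\in\bq$. This is impossible, as $\bq\cap R$ has height one. So each such $\alpha(c)$ is a unit of $B_\bq$, and
\[
\frac yc=\Tr\Big(\frac yc\Big)-\sum_{\alpha\neq\iota}\frac{\alpha(y)}{\alpha(c)}\in B_\bq.
\]
This proves the claim.

Now apply Theorem \ref{thm:finite} to $\Gamma=-\Div_Y(c)$, for which $\tau(Y;\Gamma)=c^{-1}\tau(S)\supseteq S$. We obtain $\Delta$ with $K_X+\Delta\sim_\Q0$ such that
\[
1\in\tau_Y\qquad\text{and}\qquad\tau_X=\Tr\big(c^{-1}\tau(S)\big).
\]
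The annihilator of the class of $1$ in $(\tau_Y\cap K)/\tau_X$ is $\tau_X\cap R$. By the claim, this ideal is $\Tr(S)$. So equality holds for $\Delta$.

Finally, adding a principal divisor to $\Delta$ does not change the module $(\tau_Y\cap K)/\tau_X$ up to isomorphism. We may therefore assume that $\Delta$ and $\Delta_Y$ are effective and that $K_X+\Delta=\lambda\Div(f)$ with $f\in R$ and $\lambda>0$. By (T3) on $X$ and on $Y$, we may increase $\lambda$ slightly so that its denominator is prime to $p$.
\end{proof}

\begin{example}\label{ex:cone}
Let $g\colon E'\to E$ be an \'etale isogeny of degree $p$ between ordinary elliptic curves over an algebraically closed field. Let $R\subseteq S$ be the section rings of an ample line bundle on $E$ and of its pull-back. Both rings are $F$-pure, are regular away from the vertex, and are not strongly $F$-regular. So $\tau(R)=R_+$ and $\tau(S)=S_+$. As $\Ram_\pi=0$, the contraction formula holds for $\Delta=0$.

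The trace preserves degrees and $\Tr(1)=p=0$, so it is not surjective. Thus the contraction formula for a single given boundary does not force surjectivity. Moreover, $\pi$ becomes \'etale after both cones are resolved by the total spaces of the dual line bundles, so every divisorial valuation with center on $X$ is unramified in $L$. Nevertheless, by Theorem \ref{thm:contraction}, the contraction formula fails for some effective $\Delta$.
\end{example}

\subsection{Extension and the different}

We need to test membership in a module using only quotients of rank one. The next lemma is in the spirit of Bourbaki's reduction of torsion-free modules to ideals \cite[Chapter VII, \S4.9]{Bou}.

\begin{lemma}\label{lem:forms}
Let $(A,\m)$ be a Noetherian normal local domain of dimension at least two, with fraction field $K$. Let $V$ be a finite dimensional $K$-vector space, $W\subseteq V^{\oplus r}$ a finitely generated $A$-submodule, and $v\in V^{\oplus r}$. Suppose that for all $a_1,\dots,a_r\in K^\times$ there is $w\in W$ with $\sum a_iv_i=\sum a_iw_i$. Then $v\in W$.
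\end{lemma}

\begin{proof}
Choose a finite free $A$-module $P\subseteq V$ such that $P^{\oplus r}$ contains $v$ and $W$. Fix $n$. By prime avoidance, there are non-zero $c_1,\dots,c_r\in\m^n$, no two of which lie in a common height one prime. Choose $w\in W$ with $\sum_i(v_i-w_i)/c_i=0$.

For every height one prime $\bp$ we have $(v_i-w_i)/c_i\in P_\bp$. This is clear if $c_i\notin\bp$, and otherwise it follows from the relation, since the other $c_j$ are units at $\bp$. As $A$ is normal, $v_i-w_i\in c_iP$. Hence $v\in W+\m^nP^{\oplus r}$ for every $n$, and Krull's intersection theorem gives $v\in W$.
\end{proof}

In Setting \ref{set:sep}, define
\[
\bd^*=\big\{s\in S : \text{there is a non-zero $c\in S$ with } c\,s^q\,S\subseteq R[S^q]\text{ for all }q\big\}.
\]
Containments of this kind go back to the construction of test elements in \cite[Section 6]{HH}.

\begin{theorem}\label{thm:extension}
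In Setting \ref{set:sep}, the following hold.
\begin{itemize}
\item[(a)] $\bd^*=\bigcap\Ann_S(\tau_Y/\tau_XS)$. The intersection may be taken over all triples, or only over the pairs with $K_X+\Delta\sim_\Q0$.
\item[(b)] $\bd^*\subseteq S(-\Ram_\pi)$, with equality if $\pi$ is flat.
\item[(c)] $V(\bd^*)$ is the set of points of $Y$ at which $\pi$ is not \'etale.
\end{itemize}
\end{theorem}

\begin{proof}
Put $I=\tau(\omega_X)$ and $J=\tau(\omega_Y)$, and write $\Phi$ for both $\Phi_X$ and its extension $\Phi_Y$. Given a triple on $X$, the corresponding test ideal on $\Spec B$ is stable under the Galois group. Apply Corollary \ref{cor:descent} to it and take traces to $L$ and to $K$. By Theorem \ref{thm:ST}(a) and \eqref{eq:Frob}, we find $e$ and $f\in K^\times$ with
\begin{equation}\label{eq:normalform}
\tau_X=\Phi^e(fI),\qquad\tau_Y=\Phi^e(fJ).
\end{equation}
Conversely, for any $e$ and $f$, these are the test ideals attached to $\Delta=\frac1q\Div(f)-K_X$. So the two intersections in (a) agree. Call this ideal $\be$.

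\emph{Statement (b) holds for $\be$.} Taking $f=1$ and using (T2) gives $\be\subseteq S(-\Ram_\pi)$. Let $\m$ be a maximal ideal of $R$ such that $S_\m$ has a basis $b_1,\dots,b_n$ over $R_\m$. The dual basis $b_1^*,\dots,b_n^*$ for the trace form lies in $S(\Ram_\pi)_\m$. Since $\Tr(x^q)=\Tr(x)^q$, the $q$-th powers of these bases are again dual bases of $L$ over $K$. Hence, for $s\in S(-\Ram_\pi)$ and $y\in L$,
\begin{equation}\label{eq:dual}
s^qy=\sum_i(sb_i^*)^q\,\Tr(b_i^qy),\qquad\text{with } sb_i^*\in S_\m.
\end{equation}
With $q=1$ and $y\in\tau_Y$, this shows $s\tau_Y\subseteq\tau_XS_\m$. Thus $\be=S(-\Ram_\pi)$ if $\pi$ is flat.

\emph{The containment $\be\subseteq\bd^*$.} Let $S^qI$ denote the $R[S^q]$-submodule of $L$ generated by $I$. For $s\in\be$ we will show that
\begin{equation}\label{eq:sq}
s^qJ\subseteq S^qI\qquad\text{for all }q.
\end{equation}
This suffices: if $c_1\in J\cap S$ and $c_2\in R$ are non-zero and $c_2I\subseteq R$, then $c_1c_2s^qS\subseteq R[S^q]$.

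We check \eqref{eq:sq} at each maximal ideal $\m$ of $R$. If $\m$ has height one, then $S_\m$ is free, and \eqref{eq:sq} follows from \eqref{eq:dual} and $\Tr(J)=I$. Suppose that $\m$ has height at least two. Let $x_1,\dots,x_r$ be a basis of $K$ over $K^q$, hence of $L$ over $L^q$. The map
\[
\theta\colon F^e_*L\longrightarrow L^{\oplus r},\qquad\theta(y)=\big(\Phi^e(x_iy)\big)_i
\]
is an isomorphism of $L$-vector spaces. Put $W=\theta(S^qI)$, a finitely generated $R$-module, and let $v=\theta(s^qy)$ with $y\in J$. Given $a_1,\dots,a_r\in K^\times$, set $f=\sum a_i^qx_i\in K^\times$. The linear form with coefficients $a_i$ sends $W$ onto $\Phi^e(fI)S$, and it sends $v$ to $s\,\Phi^e(fy)$. The latter element lies in $\Phi^e(fI)S$ because $s\in\be$. By Lemma \ref{lem:forms}, $uv\in W$ for some $u\in R\setminus\m$. That is, $u^qs^qy\in S^qI$, as required.

\emph{The containment $\bd^*\subseteq\be$.} Let $s\in\bd^*$, with $c$ as in the definition. Multiplying $c$ by a common denominator for $J$ and by a non-zero element of $I\cap R$, we obtain a non-zero $c'\in S$ with $c's^qJ\subseteq S^qI$ for all $q$. Let $\tau_X$ and $\tau_Y$ be as in \eqref{eq:normalform}. By \eqref{eq:Frob} and (T3), $\tau_Y=\Phi^{e+e'}(f^{q'}c'J)$ for $q'\gg0$. Therefore
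\[
s\,\tau_Y=\Phi^{e+e'}\big(f^{q'}c's^{qq'}J\big)\subseteq\Phi^{e+e'}\big(f^{q'}I\big)S=\tau_XS.
\]
This completes the proof of (a) and (b).

\emph{Proof of (c).} Suppose that $\pi$ is \'etale at $\bq\in\Spec S$. Then the kernel of the multiplication map $S\otimes_RS\to S$ is annihilated by an element $\sum a_i\otimes b_i$ with $s=\sum a_ib_i\notin\bq$. For a $K$-embedding $\alpha\colon L\to M$ and $y\in S$, we have $(y-\alpha y)\sum a_i\alpha(b_i)=0$. So $\sum a_i\alpha(b_i)=0$ whenever $\alpha\neq\iota$. It follows that $sy=\sum a_i\Tr(b_iy)$ for all $y\in L$. Hence $s\in\be=\bd^*$, and $\bq\notin V(\bd^*)$.

Suppose that $\pi$ is not \'etale at $\bq$, and let $\n$ be a prime of $B$ over $\bq$. By \cite[Expos\'e V, Proposition 2.2]{SGA1}, the inertia group of $\n$ is not contained in $\operatorname{Gal}(M/L)$. Choose $\gamma$ in the inertia group and $z\in S$ with $\gamma z\neq z$. Since $\gamma$ acts trivially on $B/\n$, we have $\gamma w-w\in\n^{[q]}$ for every $w\in R[S^q]$. Let $s\in\bd^*$. After replacing the element $c$ in the definition by its norm, we may assume $c\in R$. Then
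\[
c\,(\gamma s)^q(\gamma z-z)=\big(\gamma(cs^qz)-cs^qz\big)-cz\,(\gamma s-s)^q\in\n^{[q]}
\]
for all $q$. If $s\notin\bq$, then $\gamma s$ is a unit of $B_\n$, and the non-zero element $c(\gamma z-z)$ lies in every power of $\n B_\n$. This is impossible, so $\bd^*\subseteq\bq$.
\end{proof}

\begin{corollary}\label{cor:iff}
Let $\pi\colon Y\to X$ be finite, surjective and separable, with $X$ not necessarily affine.
\begin{itemize}
\item[(a)] The contraction formula \eqref{eq:contraction} holds for all $\Delta$ if and only if $\Tr(\pi_*\O_Y)=\O_X$.
\item[(b)] The extension formula \eqref{eq:extension} holds for all $\Delta$ if and only if $\pi$ is \'etale.
\end{itemize}
In both statements it suffices to consider those $\Delta$ for which $K_X+\Delta$ is $\Q$-Cartier.
\end{corollary}

\begin{proof}
A rational multiple of a principal divisor on an affine open subset extends to a $\Q$-Cartier divisor on $X$. So we may apply Theorems \ref{thm:contraction} and \ref{thm:extension} on each member of an affine cover.
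\end{proof}

\section{On the choice of the ramification divisor}

We now allow $\pi$ to be inseparable. The next result is a converse to Theorem \ref{thm:ST}(b). Its hypothesis on $X$ holds for every variety of dimension at least two.

\begin{theorem}\label{thm:rigid}
Let $\pi\colon Y\to X$ be finite and surjective, and suppose that every closed point of $X$ has codimension at least two. Let $D$ be a $\Q$-divisor on $Y$ such that
\[
\tau(X;\Delta)\subseteq\pi_*\tau(Y;\pi^*\Delta-D)
\]
whenever $K_X+\Delta$ is $\Q$-Cartier. Then $\pi$ is separable and $D\geq\Ram_\pi$.
\end{theorem}

\begin{proof}
Choose a non-zero $K$-linear map $\Tt\colon L\to K$, taking $\Tt=\Tr$ if $\pi$ is separable. Put $K_Y=\pi^*K_X+\cR_\Tt$ and $E=\cR_\Tt-D$. Let $R$ be the local ring of $X$ at a closed point, and localize everything over $\Spec R$. By \eqref{eq:Frob}, the hypothesis for $\Delta=\frac1q\Div(f)-K_X$ says that
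\begin{equation}\label{eq:hyp}
\Phi_X^e\big(f\cdot\tau(\omega_X)\big)\subseteq\Phi_Y^e\big(f\cdot\tau(\omega_Y;qE)\big)\qquad\text{for all }f\in K^\times.
\end{equation}

Fix a non-zero $y\in\tau(\omega_X)$. For $e\geq1$, let $x_1,\dots,x_r$ be a basis of $K$ over $K^q$, and set
\[
v=\big(\Phi_X^e(x_iy)\big)_i\in L^{\oplus r},\qquad
W=\Big\{\big(\Phi_Y^e(x_iy')\big)_i : y'\in\tau(\omega_Y;qE)\Big\}.
\]
Taking $f=\sum a_i^qx_i$ in \eqref{eq:hyp} verifies the hypothesis of Lemma \ref{lem:forms}. Hence there is $y'\in\tau(\omega_Y;qE)$ with $\Phi_Y^e(x_iy')=\Phi_X^e(x_iy)$ for all $i$. In other words, $\Phi_Y^e(y'\,\cdot\,)$ extends the non-zero map $\Phi_X^e(y\,\cdot\,)$ from $K$ to $L$. By Theorem \ref{thm:ST}(c), $\pi$ is separable.

Now $\Phi_Y$ extends $\Phi_X$, and uniqueness of extensions gives $y'=y$. So $y\in\tau(\omega_Y;qE)$, and (T2) gives $\lfloor qE\rfloor\leq K_Y+\Div(y)$ over $\Spec R$. As this holds for every $q$, we have $E\leq0$ over $\Spec R$. The closed point was arbitrary, so $D\geq\Ram_\pi$.
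\end{proof}

\begin{corollary}\label{cor:rigid}
Let $\pi\colon Y\to X$ be finite and surjective, and suppose that every closed point of $X$ has codimension at least two.
\begin{itemize}
\item[(a)] There is a $\Q$-divisor $D$ on $Y$ with $\pi_*\tau(Y;\pi^*\Delta-D)\cap K=\tau(X;\Delta)$ for all $\Delta$ if and only if $\pi$ is separable and $\Tr(\pi_*\O_Y)=\O_X$.
\item[(b)] There is a $\Q$-divisor $D$ on $Y$ with $\tau(Y;\pi^*\Delta-D)=\tau(X;\Delta)\cdot\O_Y$ for all $\Delta$ if and only if $\pi$ is \'etale.
\end{itemize}
\end{corollary}

\begin{proof}
If $D$ exists in either case, then $\pi$ is separable and $D\geq\Ram_\pi$ by Theorem \ref{thm:rigid}. By Theorem \ref{thm:ST}(b) and (T1),
\[
\tau(X;\Delta)\cdot\O_Y\subseteq\tau(Y;\pi^*\Delta-\Ram_\pi)\subseteq\tau(Y;\pi^*\Delta-D).
\]
So the same formula holds with $\Ram_\pi$ in place of $D$, and Corollary \ref{cor:iff} applies. For the converses, take $D=\Ram_\pi$.
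\end{proof}

\begin{remark}
The hypothesis on codimension is needed. For any finite surjective morphism of regular curves, with ramification indices $n_P$, the divisor $D=\sum_P(n_P-1)P$ satisfies the formula in (a). This follows from (T2) and the identity $\lceil(\lfloor nt\rfloor-n+1)/n\rceil=\lfloor t\rfloor$.
\end{remark}

\begin{remark}
Corollary \ref{cor:rigid}(b) answers \cite[Question 8.3]{ST} in the negative for every rule of the form $\Delta_Y=\pi^*\Delta-D$. For particular covers, an extension formula can hold if $\Delta_Y$ is allowed to depend arbitrarily on $\Delta$; for instance, every non-zero ideal of an $F$-finite regular local ring is a test ideal \cite{MY}. No such formula holds for all flat covers. If $X$ is regular and $Y$ is Cohen--Macaulay but not strongly $F$-regular, then $\tau(X;0)\cdot\O_Y=\O_Y$ is not of the form $\tau(Y;\Gamma)$, because (T2) would force $\Gamma\geq0$ and then (T1) would give $\tau(Y;0)=\O_Y$.
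\end{remark}

\end{document}
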